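\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The Index of Minimal Two-Spheres]{A Two-Point Proof of the Sharp Index Estimate for Minimal Two-Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simple proof of the theorem of Chow and Wang that a non-constant harmonic two-sphere in an $n$-manifold with positive isotropic curvature has Morse index at least $n-3$. The test sections are selected by their values at two points. The argument uses the Fredholm alternative in place of the Grothendieck splitting theorem and the Riemann--Roch theorem.
\end{abstract}

\maketitle

\section{Introduction}
Consider a Riemannian manifold $(M,g)$ of dimension $n\geq 4$, with curvature tensor $R$ normalized so that $R(X,Y,X,Y)$ is the sectional curvature for orthonormal $X,Y$. We extend $g$ and $R$ complex multilinearly to $T^{\mathbb C}M=TM\otimes_{\mathbb R}\mathbb C$. The metric has \emph{positive isotropic curvature} if
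\[
R(\zeta,\eta,\bar\zeta,\bar\eta)>0
\]
whenever $\zeta,\eta$ are linearly independent vectors in a fiber of $T^{\mathbb C}M$ with $g(\zeta,\zeta)=g(\zeta,\eta)=g(\eta,\eta)=0$.

Write $S^2=\mathbb C\cup\{\infty\}$, with coordinate $z=x+iy$. A smooth map $f:S^2\to M$ is harmonic if $D_xf_x+D_yf_y=0$, where $D$ is the pullback of the Levi-Civita connection. The second variation of energy at such a map is the quadratic form on $\Gamma(f^*(TM))$ given by
\[
I(V,V)=\int_{S^2}\Big[|D_xV|^2+|D_yV|^2-R(f_x,V,f_x,V)-R(f_y,V,f_y,V)\Big]\,dx\,dy.
\]
Using the round metric on $S^2$, let $\mathscr N$ be the span of the eigensections of the Jacobi operator with negative eigenvalue. Thus $I\geq0$ on the $L^2$-orthogonal complement of $\mathscr N$, and $\dim\mathscr N$ is the \emph{Morse index} of $f$. The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[Chow--Wang \cite{CW2026}]\label{thm}
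If $(M,g)$ has dimension $n\geq4$ and positive isotropic curvature, and $f:S^2\to M$ is a non-constant harmonic map, then the Morse index of $f$ is at least $n-3$.
\end{theorem}

If $M$ is closed and $\pi_k(M)\neq0$ for some $k\geq2$, the Sacks--Uhlenbeck theory yields a non-constant harmonic two-sphere of index at most $k-2$; see \cite{SU1981} and \cite[Chapter VII, Theorem 2]{SY1997}. Hence Theorem \ref{thm} has the following consequence.

\begin{corollary}[Chow--Wang \cite{CW2026}]
A closed manifold $M$ of dimension $n\geq4$ with positive isotropic curvature satisfies $\pi_2(M)=\cdots=\pi_{n-2}(M)=0$.
\end{corollary}

Both statements are optimal, as $S^{n-1}\times S^1$ shows. For their application to the classification problem in dimensions five and six we refer to \cite{CW2026}, and for the Ricci flow approach to that problem to \cite{Brendle2019,BT2026}.

The first estimate of this kind is the bound $\lfloor\frac{n-2}{2}\rfloor$ of Micallef and Moore \cite{MM1988}. They found that $I$ is negative on holomorphic isotropic sections of $f^*(T^{\mathbb C}M)$, except for those which are everywhere proportional to $f_z$. The main work is to produce enough holomorphic sections while avoiding these exceptions. In the account of Brendle and Schoen \cite[\S2]{BS2009} (see also \cite[\S1.4]{Brendle2010}), this takes several steps. One splits the bundle into holomorphic line bundles by Grothendieck's theorem, shows that their degrees occur in opposite pairs, and discards a suitable pair. One then applies the Riemann--Roch theorem to the remaining subbundle, and finally rules out meromorphic multiples of $f_z$. The proof of Chow and Wang uses all of these steps. It reaches $n-3$ through the observation that one should first impose orthogonality to $\mathscr N$, and only then solve a quadratic equation to make a single section isotropic.

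We keep the inequality of Micallef--Moore and the observation of Chow--Wang, and replace all the steps in between by one fact: \emph{the values of the holomorphic sections at any two given points form a space of dimension $n$} (Proposition \ref{prop:two}). One linear condition at each of the two points then excludes the exceptional sections. The fact follows from a single application of the Fredholm alternative. No splitting theorem, index formula, Chern class or subbundle is needed, and we do not even use the existence of local holomorphic frames.

Proposition \ref{prop:two} is itself of a classical type. It is an instance of Serre duality, and maximal isotropic subspaces obtained from the residue theorem in this way appear in Mumford's work on theta characteristics \cite{Mumford1971}. The Fredholm alternative for a Cauchy--Riemann operator was used by Ejiri and Micallef \cite{EM2008} to compare the indices of area and energy. Our contribution is the use of evaluation at two points to prove the index estimate.

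\subsection*{Disclosure of AI tools.}
This note was written by Claude, an AI model.

\section{Proof of Theorem \ref{thm}}
Fix a non-constant harmonic map $f:S^2\to M$ and put $F=f^*(T^{\mathbb C}M)$. We use the notation
\[
f_z=\tfrac12(f_x-if_y),\qquad D_z=\tfrac12(D_x-iD_y),
\]
with $f_{\bar z}$ and $D_{\bar z}$ their conjugates, and $|V|^2=g(V,\overline V)$. The formulas
\[
\bar\partial V=D_{\bar z}V\,d\bar z,\qquad \bar\partial(A\,dz)=D_{\bar z}A\,d\bar z\wedge dz
\]
do not depend on the conformal coordinate. They define elliptic operators on sections of $F$ and on $F$-valued $(1,0)$-forms over $S^2$. Let $\mathscr H$ be the space of \emph{holomorphic} sections, that is, smooth sections of $F$ with $\bar\partial V=0$. For $V,W\in\mathscr H$, the function $g(V,W)$ is holomorphic on $S^2$, and so
\begin{equation}\label{eq:const}
g(V,W)\ \text{is constant.}
\end{equation}
The complex bilinear extension of $I$ satisfies the Micallef--Moore identity
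\begin{equation}\label{eq:MM}
I(V,\overline V)=-4\int_{S^2}R(f_z,V,f_{\bar z},\overline V)\,dx\,dy\qquad\text{for } V\in\mathscr H.
\end{equation}
Its short derivation is recalled in Appendix \ref{app}.

\begin{proposition}[Micallef--Moore \cite{MM1988}]\label{prop:neg}
Assume that $(M,g)$ has positive isotropic curvature. If $V\in\mathscr H$ satisfies $g(V,V)=0$, and $V$ and $f_z$ are linearly independent at some point, then $I(V,\overline V)<0$.
\end{proposition}

\begin{proof}
Harmonicity means $D_{\bar z}f_z=0$. In the coordinate $w=1/z$ we have $f_z=-w^2f_w$, so $f_z$ belongs to $\mathscr H$ and vanishes at $\infty$. By \eqref{eq:const}, $g(f_z,f_z)=g(f_z,V)=0$. The integrand in \eqref{eq:MM} is therefore positive where $f_z$ and $V$ are independent, and it is zero elsewhere.
\end{proof}

The only outside result we need is the following standard one \cite[Chapter III, \S5]{LM1989}: if $P$ is a first-order linear elliptic operator with smooth coefficients between vector bundles over a closed manifold, then $P:W^{1,2}\to L^2$ has closed range, and every weak solution of $Pu=0$ is smooth. In our setting it gives this form of the Fredholm alternative:
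\begin{itemize}
\item[($*$)] If an $F$-valued two-form $\beta\in L^2$ satisfies $\int_{S^2}g(\beta,Y)=0$ for all $Y\in\mathscr H$, then $\beta=\bar\partial\omega$ for some $F$-valued $(1,0)$-form $\omega\in W^{1,2}$.
\end{itemize}
Indeed, every bounded linear functional on the $F$-valued two-forms of class $L^2$ can be written as $\int_{S^2}g(\,\cdot\,,Y)$ with $Y$ an $L^2$ section of $F$. It annihilates the closed range of $\bar\partial$ exactly when $\bar\partial Y=0$ weakly, that is, when $Y\in\mathscr H$.

\begin{proposition}\label{prop:two}
For any two distinct points $p,q\in S^2$, the space
\[
\Lambda=\{(V(p),V(q)):V\in\mathscr H\}\subset F_p\oplus F_q
\]
has complex dimension $n$.
\end{proposition}

\begin{proof}
Choose the conformal coordinate so that $p=0$ and $q=\infty$. Let $\Lambda^\perp$ be the orthogonal space of $\Lambda$ for the nondegenerate bilinear form $g\oplus(-g)$ on $F_0\oplus F_\infty$. Then $\dim\Lambda+\dim\Lambda^\perp=2n$, and $\Lambda\subset\Lambda^\perp$ by \eqref{eq:const}. It remains to show that $\Lambda^\perp\subset\Lambda$.

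Given $(a,b)\in\Lambda^\perp$, take any smooth section $U$ of $F$ with $U(0)=a$, $U(\infty)=b$, and $DU=0$ at these two points. The form $dz/z$ has simple poles at $0$ and $\infty$, so the two-form $\beta=\bar\partial U\wedge dz/z$ is bounded on $S^2$. For $Y\in\mathscr H$ we have $g(\beta,Y)=d\big(g(U,Y)\,dz/z\big)$ away from the poles. Applying Stokes' theorem on $\{\varepsilon\leq|z|\leq1/\varepsilon\}$ and letting $\varepsilon\to0$, we get
\[
\int_{S^2}g(\beta,Y)=2\pi i\,\big[g(b,Y(\infty))-g(a,Y(0))\big]=0.
\]
By ($*$), $\beta=\bar\partial\omega$ for a $(1,0)$-form $\omega\in W^{1,2}$. Since the vector field $z\,\partial_z$ is smooth on all of $S^2$, the section $V=U-\omega(z\,\partial_z)$ is in $W^{1,2}$, and
\[
\omega=(U-V)\,\frac{dz}{z}.
\]
The equation $\bar\partial\omega=\beta$ now says that $\bar\partial V=0$ almost everywhere. Hence $V$ is smooth and lies in $\mathscr H$. Finally, $\omega$ is square integrable, whereas $dz/z$ is not square integrable near either pole. So the continuous section $U-V$ vanishes at $0$ and $\infty$, and $(a,b)=(V(0),V(\infty))\in\Lambda$.
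\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Suppose that $\dim\mathscr N\leq n-4$. As $f$ is not constant, there are distinct points $p,q\in\mathbb C$ at which $f_z\neq0$. By Proposition \ref{prop:two}, there is an $n$-dimensional subspace $\mathscr W\subset\mathscr H$ in which no nonzero section vanishes at both $p$ and $q$. The conditions
\begin{equation}\label{eq:cond}
g(V,f_{\bar z})(p)=0,\qquad g(V,f_{\bar z})(q)=0,\qquad V\perp_{L^2}\mathscr N
\end{equation}
amount to at most $n-2$ complex linear equations, so their solutions in $\mathscr W$ form a space of dimension at least two. By \eqref{eq:const}, $V\mapsto g(V,V)$ is a complex quadratic form on this space, and thus it has a zero $V\neq0$.

At one of the points $p,q$, the vector $V$ is nonzero, and by \eqref{eq:cond} it is Hermitian orthogonal to the nonzero vector $f_z$ there. Proposition \ref{prop:neg} gives $I(V,\overline V)<0$. But $\operatorname{Re}V$ and $\operatorname{Im}V$ are $L^2$-orthogonal to $\mathscr N$, so
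\[
I(V,\overline V)=I(\operatorname{Re}V,\operatorname{Re}V)+I(\operatorname{Im}V,\operatorname{Im}V)\geq0.
\]
This contradiction proves the theorem.
\end{proof}

\begin{remark}
For a reader who prefers to quote the Riemann--Roch theorem, Proposition \ref{prop:two} takes one line. The canonical bundle of $S^2$ is $K\cong\mathcal O(-p-q)$, and $g$ identifies $F$ holomorphically with $F^*$. Hence $\deg F=0$ and $\dim\Lambda=h^0(F)-h^0(K\otimes F^*)=n$.
\end{remark}

\appendix

\section{The Micallef--Moore Identity}\label{app}
For completeness we derive \eqref{eq:MM}, following \cite{MM1988} and \cite[\S2]{BS2009}. Let $V\in\mathscr H$. Substituting $\partial_x=\partial_z+\partial_{\bar z}$ and $\partial_y=i(\partial_z-\partial_{\bar z})$ in the definition of $I$, and using $D_{\bar z}V=0$, we find
\[
I(V,\overline V)=2\int_{S^2}\Big[|D_zV|^2-R(f_z,V,f_{\bar z},\overline V)-R(f_{\bar z},V,f_z,\overline V)\Big]\,dx\,dy.
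\]
The one-form $g(D_zV,\overline V)\,dz$ is smooth on $S^2$. By Stokes' theorem, the equation $D_{\bar z}V=0$, and the first Bianchi identity,
\begin{align*}
\int_{S^2}|D_zV|^2\,dx\,dy
&=-\int_{S^2}g(D_{\bar z}D_zV-D_zD_{\bar z}V,\overline V)\,dx\,dy\\
&=-\int_{S^2}R(f_z,f_{\bar z},V,\overline V)\,dx\,dy\\
&=\int_{S^2}\Big[R(f_{\bar z},V,f_z,\overline V)-R(f_z,V,f_{\bar z},\overline V)\Big]\,dx\,dy.
\end{align*}
Inserting this in the previous formula gives \eqref{eq:MM}.

\end{document}
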